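\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\res{\mathord{\restriction}}
\newcommand\cat{{}^{\frown}}
\newcommand\p{\mathbb{P}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Qcal{\mathcal{Q}}
\newcommand\Tcal{\mathcal{T}}
\newcommand\tp{\operatorname{tp}}
\newcommand\Ht{\operatorname{ht}}
\newcommand\ran{\operatorname{ran}}
\newcommand\MA{\mathsf{MA}_{\omega_1}}
\newcommand\PFAT{\mathsf{PFA}(T,\tau)}

\begin{document}

\title[Bases of every even size]{Bases of every even size for the \\ Aronszajn lines}
\author{Claude}
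\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every positive even integer $n$ it is consistent, relative to a supercompact cardinal, that Martin's Axiom holds, every Aronszajn line contains a Countryman line, and the least size of a basis for the Aronszajn lines is $n$. The same is true with $\aleph_0$ or $\aleph_1$ in place of $n$. This determines which finite numbers can be the least size of a basis for the Countryman lines, and shows that every odd number $n \ge 5$ can be the least size of a basis for the uncountable linear orders. The proof uses a forcing axiom for proper posets which preserve a recurrence property of the subtrees of a coherent tree.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{shelah}, Shelah constructed a \emph{Countryman line}: an uncountable linear order whose square is covered by countably many chains. Every such order $C$ is an \emph{Aronszajn line}, meaning that it is uncountable and contains no copy of $\omega_1$, of the converse order $\omega_1^*$, or of an uncountable set of reals. Moreover, $C$ and $C^*$ are \emph{far}: they have no uncountable isomorphic suborders.

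A \emph{basis} for a class of linear orders is a subfamily such that each order in the class contains a copy of a member of the subfamily. Call the least size of a basis the \emph{basis number} of the class. By Shelah's theorem, the basis number of the Aronszajn lines is at least two, and that of the uncountable linear orders is at least five. The statement that every Aronszajn line contains a Countryman line is known as \emph{Shelah's conjecture}. Building on work of Baumgartner \cite{reals} and of Abraham and Shelah \cite{AS}, Moore showed that both lower bounds can be attained.

\begin{thm}[\cite{five}]
The Proper Forcing Axiom implies Shelah's conjecture. It also implies that the Aronszajn lines have basis number two and the uncountable linear orders have basis number five.
\end{thm}

This leaves the problem of which other values are possible. Peng \cite{peng} announced that for each $n > 1$ it is consistent, relative to a supercompact cardinal, that the uncountable linear orders have a basis with $2^n+3$ elements, $2^n$ of which are Countryman. He pointed out that in a model with only one Aronszajn tree, powers of two are the best one can do for the Countryman lines, so that further values require models of a different kind. In his models Todorcevic's filter $\mathcal{U}(T)$ fails to be an ultrafilter for some coherent tree $T$, and hence $\MA$ fails (see \cite{walks}). At the other extreme, Moore and Todorcevic \cite{MT} and, independently, Polymeris \cite{polymeris} recently showed that $\MA$ is consistent with the existence of $2^{\aleph_1}$ pairwise far Countryman lines. We know of no earlier model in which the basis number of the Aronszajn lines is countably infinite, or is finite and not a power of two.

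There is one evident restriction. Taking converses pairs off the minimal Countryman lines, so the basis number of the Countryman lines cannot be odd. We prove that in the finite case there is no other.

\begin{thm} \label{main}
Suppose that there is a supercompact cardinal. Let $\kappa$ be a positive even integer, $\aleph_0$, or $\aleph_1$. Then there is a proper forcing extension in which:
\begin{enumerate}
\item $\MA$, $2^{\aleph_0} = \aleph_2$, and Shelah's conjecture hold;
\item the Aronszajn lines and the Countryman lines have basis number $\kappa$;
\item the uncountable linear orders have basis number $\kappa + 3$.
\end{enumerate}
\end{thm}

The following corollaries are relative to the consistency of a supercompact cardinal.

\begin{cor} \label{spectrum}
A positive integer is consistently the basis number of the Countryman lines if and only if it is even. The same holds for the Aronszajn lines in models of Shelah's conjecture.
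\end{cor}

\begin{cor}
The basis number of the uncountable linear orders can be any odd integer $n \ge 5$. It can also be $\aleph_0$, and it can be $\aleph_1 < 2^{\aleph_0}$.
\end{cor}

\begin{cor}
The conjunction of $\MA$ and Shelah's conjecture does not imply that the Aronszajn lines have a finite, or even a countable, basis.
\end{cor}

The lines in our basis are the lexicographic orderings of a well-ordered chain of quotients of one coherent tree $T$, together with their converses. They are kept apart by a property of the subtrees of $T$ which we call \emph{recurrence}. It is a relative of the property $\Xi$ which Polymeris \cite{polymeris} preserves in c.c.c.\ iterations. A lemma of Krueger and Moore \cite{KM} shows that recurrence cannot first fail at a limit stage of a countable support iteration of proper forcings, so there is a corresponding forcing axiom. Relativized forcing axioms were already used for basis problems by Peng \cite{peng}.

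Most of the work lies in showing that, under this axiom, no further lines are needed. The usual reduction to a single tree is unavailable, since making all Aronszajn trees club isomorphic destroys recurrence. Instead we prove a general theorem on thinning out trees (Section \ref{thinning section}). We use it to determine which quotient of $T$ corresponds to a given line, and then to make the ordering canonical. The poset behind this theorem is modeled on the posets of \cite{five}, and our treatment of its side conditions is based on the statement $\varphi$ of K\"onig, Larson, Moore, and Veli\v{c}kovi\'c \cite{KLMV}.

\bigskip

\emph{Terminology and notation:}
Our trees have height $\omega_1$, countable levels, and hereditarily countable nodes, and a node of limit height is determined by its predecessors. Level $\delta$ of $R$ is $R_\delta$, and $r \res \delta$ is the node of height $\delta$ below $r$. For $F \subseteq R$, let $F \res \delta = \{ r \res \delta : r \in F, \ \Ht(r) \ge \delta \}$. A \emph{subtree} is an uncountable downwards closed subset. It is \emph{pruned} if each of its nodes has extensions in it on all higher levels. Given an uncountable set of nodes, the nodes lying below uncountably many of them form a pruned subtree. If $W$ is pruned and $r \in W$, then $W[r]$ is the subtree of nodes of $W$ comparable with $r$.

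Level products are written $R \otimes S$ and $R^{\otimes n}$, where $n \ge 1$. A \emph{projection} of a subtree $W \subseteq R^{\otimes n}$ is a tree $\{ X \circ f : X \in W \}$, where $f : m \to n$. The preimage in $W$ of a subtree of a projection is again a subtree. ``Almost all'' means ``all members of some club subset of $\omega_1$.'' For a countable elementary submodel $N$, let $\delta_N = N \cap \omega_1$. We often use that a set of nodes which belongs to $N$ and has a member of height $\delta_N$ is uncountable. The letter $\theta$ denotes a large enough regular cardinal.

\section{Recurrence in Coherent Trees}

For the rest of the article, fix an ordinal $\rho \le \omega_1$ and a downwards closed Aronszajn tree $T \subseteq {}^{<\omega_1}2$ which is closed under finite changes and is \emph{coherent}. The latter means that for $x,y \in T$ of equal height, the set $x \triangle y = \{ \alpha : x(\alpha) \ne y(\alpha) \}$ is finite. Such trees exist in $\mathsf{ZFC}$ (see \cite{walks}). For a finite set $a \subseteq \omega_1$, let $x + a$ be the result of changing the values of $x$ at the points of $a \cap \Ht(x)$, and let $U + a = \{ x + a : x \in U \}$.

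\begin{defn}
Let $\tau : \omega_1 \to \rho+1$. The \emph{type} of a finite set $a \subseteq \omega_1$ is $\max \tau[a]$, or $-1$ if $a$ is empty. Let $\tp(x,y)$ be the type of $x \triangle y$. We say that $(T,\tau)$ is \emph{recurrent} if for every subtree $U \subseteq T$ and every $j \le \rho$, there is a set $a$ of type $j$ such that $U \cap (U+a)$ is uncountable.
\end{defn}

Note that if $a$ has smaller type than $b$, then their symmetric difference has the same type as $b$.

\begin{lem} \label{add tau}
There is a c.c.c.\ poset of size $\omega_1$ which adds a function $\tau$ such that $(T,\tau)$ is recurrent.
\end{lem}

\begin{proof}
Force with the finite partial functions $p$ on $\omega_1$ satisfying $p(\alpha) \in \{\rho\} \cup (\rho \cap \alpha)$. This poset is c.c.c.\ by the $\Delta$-system lemma. Let $j \le \rho$ and let $p$ force that $\dot U$ is a subtree. For each $\xi < \omega_1$, choose $p_\xi \le p$ and $x_\xi \in T_\xi$ with $p_\xi \Vdash x_\xi \in \dot U$. Pass to an uncountable set of indices on which the domains form a $\Delta$-system and the $p_\xi$ have the same restriction $r$ to its root. Then $r \le p$. Let $U$ be the set of nodes below uncountably many $x_\xi$. Any extension of $r$ is compatible with all but finitely many $p_\xi$, so $r \Vdash U \subseteq \dot U$.

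Choose $\gamma < \omega_1$ above the domain of $r$, and above $j$ if $j < \rho$. Fix $u \in U_\gamma$. As $T$ is Aronszajn, $U[u]$ has two distinct nodes on every high enough level. By pressing down, there is a nonempty finite $a \subseteq \omega_1 \setminus \gamma$ such that $U \cap (U+a)$ is uncountable. The condition $r \cup (a \times \{j\})$ forces that $a$ has type $j$.
\end{proof}

From now on $\tau$ is fixed. We need to apply recurrence to products.

\begin{defn}
A \emph{tree over $T$} is a tree $R$ with a level and order preserving map $r \mapsto x_r$ into $T$. Let $W$ be a subtree of $R^{\otimes n}$.
\begin{enumerate}
\item A pair $(X,Y)$ of nodes of $W$ of equal height has \emph{difference} $a$ if $x_{X(l)} \triangle x_{Y(l)} = a$ for all $l < n$. It has \emph{type $i$} if it has a difference of type $i$.
\item $W$ is \emph{uniform} if there are finite sets $d_l$ such that $x_{X(l)} = x_{X(0)} + d_l$ for all $X \in W$ and $l < n$.
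\item For $i \le \rho$, an \emph{$i$-recurrence in $W$} is a subtree $V \subseteq W \otimes W$ for which there is a set $a$ of type $i$ such that all members of $V$ of height above $\max(a)$ have difference $a$. We call $a$ the difference of $V$, and we also regard $V$ as a subtree of $R^{\otimes 2n}$.
\end{enumerate}
\end{defn}

By pressing down, every subtree of $R^{\otimes n}$ has a uniform subtree. In a uniform tree, any two nodes of equal height have a difference.

\begin{lem} \label{recurrences}
Let $R$ be a tree over $T$, let $W$ be a subtree of $R^{\otimes n}$, and let $i \le \rho$.
\begin{enumerate}
\item Given a pair of type $i$ in $W_\delta$ for each $\delta$ in a stationary set, there are stationarily many of these pairs whose downward closure is an $i$-recurrence.
\item If $(T,\tau)$ is recurrent, then there is an $i$-recurrence in $W$. In particular, $W$ has pairs of type $i$ on all high enough levels.
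\item Let $j < i$, let $V$ be a $j$-recurrence in $W$, and let $V'$ be an $i$-recurrence in $V$. Then the projection $\{ (X,Y') : ((X,Y),(X',Y')) \in V' \}$ is an $i$-recurrence in $W$. If all high enough nodes of $V$ extend a fixed pair $(X_0,Y_0)$, then so do all high enough nodes of this projection.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), press down to fix the difference. For (2), we may assume that $W$ is uniform. Let $U = \{ x_{X(0)} : X \in W \}$ and choose $a$ of type $i$ with $U \cap (U+a)$ uncountable. The pairs $(X,Y) \in W \otimes W$ with $x_{Y(0)} = x_{X(0)} + a$ form an $i$-recurrence. In (3), the new difference is the symmetric difference of a set of type $j$ and a set of type $i$. The last assertion holds because $X$ extends $X_0$ and $Y'$ extends $Y_0$.
\end{proof}

\begin{lem} \label{criterion}
Suppose that $\p$ is c.c.c.\ and does not force that $(T,\tau)$ is recurrent. Then there are $j \le \rho$, a club $E$, and $p_\xi \in \p$ and $z_\xi \in T_\xi$ for $\xi < \omega_1$, such that $p_\xi$ and $p_\eta$ are incompatible whenever $\tp(z_\xi \res \delta, z_\eta \res \delta) = j$ for some $\delta \in E$ with $\delta \le \xi,\eta$.
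\end{lem}

\begin{proof}
Let $p$ force that $\dot U$ and $j$ are a counterexample to recurrence. By Lemma \ref{recurrences}(1), $p$ forces that almost all levels of $\dot U$ have no pair of type $j$. Since $\p$ is c.c.c., this is witnessed by a club $E$ in the ground model. Choose $p_\xi \le p$ and $z_\xi \in T_\xi$ with $p_\xi \Vdash z_\xi \in \dot U$.
\end{proof}

\section{The Forcing Axiom}

In this section, we introduce our forcing axiom, prove that it is consistent, and record its first consequences.

\begin{defn}
$\PFAT$ is the statement that $(T,\tau)$ is recurrent and that, whenever $\p$ is a proper poset which forces that $(T,\tau)$ is recurrent, any $\omega_1$ many dense subsets of $\p$ are met by a filter.
\end{defn}

\begin{lem}[{\cite[Lemma 4.4]{KM}}] \label{limit}
Let $(\p_\alpha, \dot{\mathbb{Q}}_\alpha : \alpha < \beta)$ be a countable support iteration of proper posets with $\beta$ a limit ordinal, and let $R$ be a tree in the ground model. Then in the extension by $\p_\beta$, each subtree of $R$ contains a subtree belonging to the extension by $\p_\alpha$ for some $\alpha < \beta$.
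\end{lem}

\begin{thm} \label{consistent}
If there is a supercompact cardinal, then there is a proper forcing extension in which $\PFAT$ holds for some $\tau$.
\end{thm}

\begin{proof}
Add $\tau$ using Lemma \ref{add tau}. The supercompact cardinal $\lambda$ remains supercompact. Now form the countable support iteration of length $\lambda$ which at stage $\alpha$ uses the name given by a Laver function if it names a proper poset preserving recurrence, and is otherwise trivial. By induction, $(T,\tau)$ is recurrent at every stage $\beta \le \lambda$. Indeed, at a limit stage each subtree $U$ contains a subtree $U'$ from an earlier stage, by Lemma \ref{limit}, and a set $a$ which works for $U'$ works for $U$. Baumgartner's argument for the consistency of the Proper Forcing Axiom \cite[Theorem 31.21]{jech} now applies without change, since being proper and preserving recurrence is absolute to inner models closed under long enough sequences.
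\end{proof}

We recall Moore's Mapping Reflection Principle $\mathsf{MRP}$ \cite{MRP}. Let $X$ be uncountable, and let $\Sigma$ assign a set $\Sigma(M) \subseteq [X]^\omega$ to each member $M$ of a club of countable elementary submodels of $H(\theta)$. Suppose that each $\Sigma(M)$ is:
\begin{itemize}
\item \emph{open}: each $P \in \Sigma(M)$ has a finite subset $e$ such that $P' \in \Sigma(M)$ whenever $P' \in [X]^\omega$ and $e \subseteq P' \subseteq P$;
\item \emph{$M$-stationary}: $\Sigma(M) \cap M$ meets every club in $[X]^\omega$ which belongs to $M$.
\end{itemize}
$\mathsf{MRP}$ asserts that for any such $\Sigma$ there is a continuous $\in$-chain $(M_\alpha : \alpha < \omega_1)$ in its domain such that for each limit $\alpha$, $M_\beta \cap X \in \Sigma(M_\alpha)$ for all large enough $\beta < \alpha$. It implies that $2^{\aleph_0} = \aleph_2$ \cite{MRP}.

We also use the following standard fact. It is usually stated for one family, and the general case follows by applying that statement to pairwise disjoint unions $a \cup b$.

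\begin{lem}[\cite{BMR}] \label{incomparable}
Let $\mathcal{A}$ and $\mathcal{B}$ each be an uncountable family of pairwise disjoint finite subsets of an Aronszajn tree. Then there are $a \in \mathcal{A}$ and $b \in \mathcal{B}$ such that no member of $a$ is comparable with a member of $b$.
\end{lem}

\begin{prop} \label{first consequences}
$\PFAT$ implies that $\mathsf{MRP}$ holds, that all Aronszajn trees are special, and that any two $\aleph_1$-dense sets of reals are isomorphic.
\end{prop}

\begin{proof}
A poset \emph{preserves subtrees} if every subtree of a ground model tree in the extension contains a subtree from the ground model. A proper poset which preserves subtrees preserves recurrence. The poset which adds a chain as in $\mathsf{MRP}$ by initial segments is proper \cite{MRP} and preserves subtrees \cite[Theorem 3.5]{KM}. So $\mathsf{MRP}$ holds.

Next, let $\p$ be the c.c.c.\ poset of finite specializing functions on an Aronszajn tree \cite{BMR}. Suppose that it does not preserve recurrence, and take $j$, $E$, $p_\xi$, and $z_\xi$ from Lemma \ref{criterion}. Passing to uncountably many indices, assume that the domains of the $p_\xi$ form a $\Delta$-system on whose root they agree. By recurrence, there are $\delta \in E$ and $u,v \in T_\delta$ with $\tp(u,v) = j$, each lying below uncountably many $z_\xi$. By Lemma \ref{incomparable}, there are compatible $p_\xi$ and $p_\eta$ with $u \le z_\xi$ and $v \le z_\eta$, which is a contradiction. So the axiom applies to $\p$.

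Finally, let $A$ and $B$ be $\aleph_1$-dense sets of reals. Collapse the continuum to $\omega_1$ by a countably closed poset, which preserves subtrees \cite{bases}. In the extension, by \cite{reals}, there is a subset of $A \times B$ such that the poset $\p$ of finite increasing functions contained in it is c.c.c.\ and adds an isomorphism. It suffices to show, in this extension, that $\p$ preserves recurrence.

If it does not, take $j$, $E$, $p_\xi$, and $z_\xi$ from Lemma \ref{criterion}. We may assume that the $p_\xi$ form a $\Delta$-system and that each has $n$ elements outside the root, which we list as a point $w_\xi \in \mathbb{R}^{2n}$. For $\xi \ne \eta$, compatibility of $p_\xi$ and $p_\eta$ is an open condition on $(w_\xi,w_\eta)$. For each rational open box $O$, let $U_O$ be the set of nodes which lie below $z_\xi$ for uncountably many $\xi$ with $w_\xi \in O$. Choose $\gamma$ such that no countable set of the form $U_O \cap U_{O'}$ meets $T_\gamma$, and choose $t \in T_\gamma$ below uncountably many $z_\xi$. All but countably many of these $\xi$ have the property that $t \in U_O$ whenever $w_\xi \in O$. By the countable chain condition, two such indices have compatible conditions. So there are boxes $O$ and $O'$ with $t \in U_O \cap U_{O'}$ such that $w_\xi \in O$ and $w_\eta \in O'$ imply that $p_\xi$ and $p_\eta$ are compatible. Then $U_O \cap U_{O'}$ is a subtree, so it has a pair $u,v$ of type $j$ on a level in $E$. Choosing $z_\xi \ge u$ with $w_\xi \in O$ and $z_\eta \ge v$ with $w_\eta \in O'$ gives a contradiction.
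\end{proof}

\section{A Thinning Theorem} \label{thinning section}

In this section, we construct the posets to which $\PFAT$ will be applied. Fix a tree $R$ over $T$.

\begin{defn}
A \emph{scheme} on $R$ consists of two relations $\approx$ and $\perp$ between nodes of equal height such that:
\begin{enumerate}
\item[(S1)] $\approx$ is an equivalence relation, it passes to restrictions, and it holds of two nodes of limit height if it holds of all their proper restrictions;
\item[(S2)] $\perp$ is symmetric, it passes to extensions, and if it holds of two nodes of limit height then it holds of some proper restrictions of them;
\item[(S3)] if $r \approx r'$ and $r' \perp r''$, then $r \perp r''$.
\end{enumerate}
A subset of a level is \emph{tidy} if any two of its members are related by $\approx$ or by $\perp$. A subtree is \emph{tidy} if almost all of its levels are.
\end{defn}

For tuples, $X \approx Y$ and $X \perp Y$ mean that the relation holds in every coordinate. A recurrence $V$ is \emph{merging} if on almost all levels each $(X,Y) \in V$ satisfies $X \approx Y$. It is \emph{separating} if on almost all levels each $(X,Y) \in V$ satisfies $X \perp Y$.

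\begin{defn}
Let $C \subseteq \omega_1$ be a club of limit ordinals, and for $\delta \in C$ let $\Gcal_\delta$ be a family of finite subsets of $R_\delta$ with $\varnothing \in \Gcal_\delta$. A tuple of height $\delta \in C$ is \emph{good} if its range is in $\Gcal_\delta$. A subtree of a power of $R$ is \emph{good} if on almost all levels all of its nodes are good. We call $(\Gcal_\delta : \delta \in C)$ a \emph{system} on $R$ if $R$ is good and:
\begin{enumerate}
\item[(G1)] if $X \in \Gcal_\delta$, then there is $\gamma < \delta$ such that $X \res \nu \in \Gcal_\nu$ for all $\nu \in C \cap [\gamma,\delta]$;
\item[(G2)] if $W$ is a good subtree, $E \subseteq C$ is stationary, and $X_\nu \in \Gcal_\nu$ for $\nu \in E$, then there are $\nu \in E$ and $Y \in W_\nu$ such that $X_\nu \cup \ran(Y) \in \Gcal_\nu$.
\end{enumerate}
In the \emph{trivial system}, $\Gcal_\delta$ consists of all finite subsets of $R_\delta$.
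\end{defn}

\begin{thm}[Thinning Theorem] \label{thinning}
Assume $\PFAT$, and let a scheme and a system on $R$ be given. Suppose that for every good subtree $W$ of a power of $R$ and every $i \le \rho$, there is a good $i$-recurrence in $W$ which is merging or separating, and which is separating if $i = \rho$. Then $R$ has a tidy subtree.
\end{thm}

Assume these hypotheses for the remainder of the section.

\begin{defn}
Let $\p$ consist of all pairs $p = (F_p,\Ncal_p)$ such that:
\begin{enumerate}
\item $F_p$ is a finite subset of $R$;
\item $\Ncal_p$ is a finite $\in$-chain of countable elementary submodels of $H(\omega_2)$, each having $R$, the scheme, and the system as elements;
\item for each $N \in \Ncal_p$, the set $F_p \res \delta_N$ is tidy and belongs to $\Gcal_{\delta_N}$.
\end{enumerate}
The order is reverse inclusion in both coordinates, and $p \cup q$ denotes the coordinatewise union.
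\end{defn}

\begin{defn}
A \emph{marked condition} is a triple $(q,N,Y)$, where $q \in \p$, $N \in \Ncal_q$, and $Y$ is a nonempty tuple enumerating $F_q \res \delta_N$. Its \emph{root} is $(F_q \cap N, \Ncal_q \cap N)$. A \emph{base} for it is an ordinal $\gamma < \delta_N$ such that:
\begin{enumerate}
\item $\gamma$ is above $\Ht(r)$ and $\delta_{N'}$ for all nodes $r$ and models $N'$ of the root;
\item $Y \res \nu$ is good for all $\nu \in C \cap [\gamma,\delta_N]$;
\item $Y(l) \perp Y(l')$ implies $Y(l) \res \gamma \perp Y(l') \res \gamma$.
\end{enumerate}
A set $\Qcal$ of marked conditions is \emph{cofinal} if for every $e \in H(\omega_2)$ there is $(q,N,Y) \in \Qcal$ with $e \in N$. It is a \emph{bundle with base $\gamma$} if it is cofinal and its members have the same root, the base $\gamma$, and the same value of $Y \res \gamma$. In this case let $\Qcal_Z = \{ (q,N,Y) \in \Qcal : Z \le Y \}$, and let $W(\Qcal)$ be the set of tuples $Z$ such that $\Qcal_Z$ is cofinal.
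\end{defn}

Every marked condition has a base, by (G1) and (S2). A countable union of sets which are not cofinal is not cofinal. So if $\Qcal$ is a bundle, then $W(\Qcal)$ meets every level, and it is a good subtree. Also, suppose that $M \prec H(\theta)$ is countable and that $\Qcal \in M$ has a member $(q,N,Y)$ with $N = M \cap H(\omega_2)$. Then $\Qcal$ is cofinal by elementarity.

\begin{lem} \label{cross}
Let $(q,N,Y)$ and $(q',N',Y')$ belong to a bundle with base $\gamma$, and let $\gamma \le \nu \le \delta_N,\delta_{N'}$. Put $Z = Y \res \nu$ and $Z' = Y' \res \nu$. Then the ranges of $Z$ and $Z'$ are tidy. If $Z \approx Z'$, then their union is tidy. If $Z \perp Z'$, then $Z(l) \perp Z'(l')$ for all $l$ and $l'$.
\end{lem}

\begin{proof}
Fix $l$ and $l'$. Suppose first that $Y'(l) \perp Y'(l')$. This already holds at $\gamma$, where $Y$ and $Y'$ agree, so $Z'(l) \perp Z'(l')$ and $Z(l) \perp Z'(l')$. Otherwise $Y'(l) \approx Y'(l')$, so $Z'(l) \approx Z'(l')$. By (S1) and (S3), whichever of $\approx$ and $\perp$ relates $Z(l)$ to $Z'(l)$ then relates it to $Z'(l')$. The range of $Z$ is tidy by symmetry.
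\end{proof}

\begin{lem} \label{amalgamation}
Let $\Qcal$ be a bundle with base $\gamma$ and let $e \in H(\omega_2)$. Suppose that $Z,Z' \in W(\Qcal)$ have height at least $\gamma$ and $Z \perp Z'$. Then there are $(q,N,Y) \in \Qcal_Z$ and $(q',N',Y') \in \Qcal_{Z'}$ such that $e \in N$, $q \in N'$, and $q \cup q' \in \p$.
\end{lem}

\begin{proof}
Given a marked condition $(q,N,Y)$, list the models of $\Ncal_q$ from $N$ upwards as $N = N_0 \in \cdots \in N_{m-1}$. Its \emph{trace} is the sequence $((\delta_{N_t}, F_q \res \delta_{N_t}) : t < m)$. For some $m$, the members of $\Qcal_Z$ which have $e \in N$ and a trace of length $m$ form a cofinal set $\Qcal^*$. Let $\Tcal$ be the set of their traces, and let $h : \Tcal \to \Qcal^*$ choose a marked condition with each given trace. As $|\Tcal| \le \omega_1$, we have $h \in H(\omega_2)$.

Call a sequence of length $m$ \emph{large} if it is in $\Tcal$. By downward recursion, call a shorter sequence $s$ \emph{large} if for stationarily many $\nu$ there is $X$ such that $s \cat (\nu,X)$ is large. We claim that the empty sequence is large. Take a member of $\Qcal^*$ with $\Tcal \in N_0$, and let $s$ be its trace. Suppose that $s \res (t+1)$ is large. The set of $\nu$ such that $(s \res t) \cat (\nu,X)$ is large for some $X$ belongs to $N_t$ and contains $\delta_{N_t}$, so it is stationary. Thus $s \res t$ is large, and the claim follows.

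Choose $(q',N',Y') \in \Qcal_{Z'}$ with $h \in N'$. We show that every large $s \in N'$ of length less than $m$ has a large extension $s \cat (\nu,X) \in N'$ such that
\[
X \cup \ran(Y' \res \nu) \in \Gcal_\nu. \tag{$*$}
\]
In $N'$, choose a stationary set $E \subseteq C$ and a sequence $(X_\nu : \nu \in E)$ with each $s \cat (\nu,X_\nu)$ large. Note that $X_\nu \in \Gcal_\nu$. Let $W$ be the set of tuples $Y''$, of the same length as $Y'$, such that for all $\nu < \Ht(Y'')$:
\begin{itemize}
\item if $\nu \in C \setminus \gamma$, then $Y'' \res \nu$ is good;
\item if $\nu \in E$, then $X_\nu \cup \ran(Y'' \res \nu) \notin \Gcal_\nu$.
\end{itemize}
Then $W$ is downwards closed and belongs to $N'$. If no $\nu \in E \cap \delta_{N'}$ is as required, then $Y' \in W$, so $W$ is a subtree. Any pruned subtree of $W$ is then good and contradicts (G2).

After $m$ steps we obtain $s \in \Tcal \cap N'$ all of whose entries satisfy $(*)$. Let $(q,N,Y) = h(s)$, which is in $N'$. Then $\Ncal_q \cup \Ncal_{q'}$ is an $\in$-chain. Consider a model $N''$ in this chain and let $\nu = \delta_{N''}$. If $N''$ is in the common root, then $F_q \res \nu = F_{q'} \res \nu$. If $N''$ is $N'$ or lies above it, then $F_q \res \nu$ is empty. In the remaining case,
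\[
(F_q \cup F_{q'}) \res \nu = (F_q \res \nu) \cup \ran(Y' \res \nu),
\]
which is in $\Gcal_\nu$ by $(*)$. Both parts of this union are tidy. Each member of the first extends an entry of $Z$, and each member of the second extends an entry of $Z'$. So the union is tidy by Lemma \ref{cross} and (S2).
\end{proof}

Below, countable models $M \prec H(\theta)$ are understood to contain $\p$ and its parameters.

\begin{lem} \label{proper}
If $M \prec H(\theta)$ is countable and $M \cap H(\omega_2) \in \Ncal_p$, then $p$ is $(M,\p)$-generic. Consequently, $\p$ is proper.
\end{lem}

\begin{proof}
Let $N = M \cap H(\omega_2)$. Since $N$ can be added to any condition in $M$, only the first statement needs proof. If it fails, then there are a dense open set $D \in M$ and $r \le p$ in $D$ such that no member of $D \cap N$ is compatible with $r$. If $F_r \subseteq N$, then by elementarity there is $q \in D \cap N$ with $F_q = F_r$ and $\Ncal_r \cap N \subseteq \Ncal_q$. Then $q \cup r$ is a condition, which is impossible. So there is a marked condition $(r,N,Y)$, say with base $\gamma$.

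Let $\Qcal$ consist of the marked conditions $(q,N',Y')$ with the same root, with base $\gamma$, and with $Y' \res \gamma = Y \res \gamma$, such that $q \in D$ and no member of $D \cap N'$ is compatible with $q$. Since $(r,N,Y) \in \Qcal \in M$, this is a bundle. The good tree $W(\Qcal)$ has a separating recurrence, so it contains $Z \perp Z'$ of height at least $\gamma$. Lemma \ref{amalgamation} now contradicts the definition of $\Qcal$.
\end{proof}

Fix a countable $M_0 \prec H(\theta)$ and $r_0 \in R_{\delta_{M_0}}$. Since $R$ is good, $p_0 = (\{r_0\},\{M_0 \cap H(\omega_2)\})$ is a condition. By Lemma \ref{proper}, $p_0$ forces that the generic filter involves nodes of arbitrarily large height, and models $N$ with $\delta_N$ arbitrarily large.

\begin{lem} \label{preserves}
The condition $p_0$ forces that $(T,\tau)$ is recurrent.
\end{lem}

\begin{proof}
Let $i \le \rho$ and let $p \le p_0$ force that $\dot U$ is a subtree of $T$. Choose a countable $M \prec H(\theta)$ containing $p$ and $\dot U$. Add $M \cap H(\omega_2)$ to $p$, and extend to a condition which has a node of height at least $\delta_M$ and forces some $z \in T_{\delta_M}$ into $\dot U$. Mark this condition at $M \cap H(\omega_2)$, with tuple $Y_0$ and base $\gamma$, and let $d = z \triangle x_{Y_0(0)}$. Let $\Qcal$ consist of the marked conditions $(q,N,Y)$ with the same root, with base $\gamma$, and with $Y \res \gamma = Y_0 \res \gamma$, such that $q \le p$ and $q \Vdash x_{Y(0)} + d \in \dot U$. As before, $\Qcal \in M$ is a bundle.

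Let $V$ be a good $i$-recurrence in $W(\Qcal)$ which is merging or separating, and let $a$ be its difference. We may assume that $V$ is pruned. Choose a countable $M^* \prec H(\theta)$ containing $\dot U$, $\Qcal$, $\gamma$, and $V$. Let $N^* = M^* \cap H(\omega_2)$ and $\nu = \delta_{M^*}$, and fix $(X,X') \in V_\nu$. Then $\ran(X) \cup \ran(X') \in \Gcal_\nu$, and $X \approx X'$ or $X \perp X'$.

We claim that there are $Z \ge X$ and $Z' \ge X'$ in $W(\Qcal)$ with $Z \perp Z'$. This is clear if $V$ is separating, so suppose that it is merging. The projection of $V[(X,X')]$ to its first half is a subtree of $W(\Qcal)$. It is therefore good and has a separating recurrence. So on a suitable level above $\nu$ there are $Z \ge X$ and $(Z_1,Z') \in V[(X,X')]$ with $Z \perp Z_1$ and $Z_1 \approx Z'$. The claim follows from (S3).

Apply Lemma \ref{amalgamation} to $Z$, $Z'$, and $e = N^*$ to obtain $q$ and $q'$. Let $q^*$ be the result of adding $N^*$ to the models of $q \cup q'$. These still form an $\in$-chain. Moreover, $F_{q^*} \res \nu = \ran(X) \cup \ran(X')$, which is tidy by Lemma \ref{cross}. So $q^*$ is a condition below $p$. It forces that $\dot U$ contains $x_{X(0)} + d$ and $x_{X'(0)} + d$, and hence that $\dot U \cap (\dot U + a)$ has a node of height $\nu$. Since $q^*$ is $(M^*,\p)$-generic and $a \in M^*$, it forces that this intersection is uncountable.
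\end{proof}

\begin{proof}[Proof of Theorem \ref{thinning}]
By Lemmas \ref{proper} and \ref{preserves}, we can apply $\PFAT$ to $\p$ below $p_0$. This gives a filter $G$ such that $F = \bigcup_{q \in G} F_q$ and $E = \{ \delta_N : N \in \Ncal_q, \ q \in G \}$ are uncountable. Let $U$ be the downward closure of $F$. For $\delta \in E$, the level $U_\delta$ is tidy because $G$ is directed. By (S1) and (S2), the same holds at limit points of $E$.
\end{proof}

\section{Martin's Axiom and the Lines \texorpdfstring{$L_j$}{Lj}}

\emph{From here through Theorem \ref{basis}, we assume $\PFAT$.}

For $j \le \rho$ and $x \in T$, let $x^j$ be the result of replacing $x(\alpha)$ by $0$ whenever $\tau(\alpha) < j$. For $x$ and $y$ of equal height, $x^j = y^j$ iff $\tp(x,y) < j$. The tree $T^j = \{ x^j : x \in T \}$ is coherent. It is Aronszajn, since the preimage of a cofinal branch would be a subtree of $T$ with no pair of type $\rho$. So it is special by Proposition \ref{first consequences}. Let $L_j$ be $T^j$ with the lexicographic order, which we denote by $\prec$.

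The next argument follows the method of Abraham and Shelah \cite{AS}, also used in \cite{polymeris}, of producing an uncountable antichain in any poset which threatens the property being preserved.

\begin{prop} \label{MA}
$\MA$ holds.
\end{prop}

\begin{proof}
It suffices to show that every c.c.c.\ poset preserves recurrence. If one does not, take $j$, $E$, $p_\xi$, and $z_\xi$ from Lemma \ref{criterion}. Let $R$ be the set of nodes below uncountably many $z_\xi$. Let $x \approx y$ if $\tp(x,y) < j$, and let $x \perp y$ if $\tp(x \res \delta, y \res \delta) = j$ for some $\delta \in E \cap \Ht(x)$. This is a scheme on $R$.

We verify the hypothesis of Theorem \ref{thinning} for the trivial system. Let $W$ be a subtree of a power of $R$. For $i < j$, any $i$-recurrence in $W$ is merging. Let $V$ be a pruned $j$-recurrence in $W$, let $\delta \in E$ be above its difference, and fix $(X_0,Y_0) \in V_{\delta+1}$. Then $X_0 \perp Y_0$, so $V[(X_0,Y_0)]$ is separating. Lemma \ref{recurrences}(2,3) gives separating $i$-recurrences for all $i > j$.

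So $R$ has a pruned tidy subtree $U$. As $T^j$ is special, there are $u_\alpha \in U$ for $\alpha < \omega_1$ such that the $u_\alpha^j$ are pairwise incomparable. By extending them, we may assume that they lie on tidy levels. If $\alpha \ne \beta$ and $\Ht(u_\alpha) \le \Ht(u_\beta)$, then $u_\alpha \not\approx u_\beta \res \Ht(u_\alpha)$, so these nodes are related by $\perp$. Choose $z_{\xi_\alpha} \ge u_\alpha$. The conditions $p_{\xi_\alpha}$ form an uncountable antichain, which is a contradiction.
\end{proof}

We need two theorems of Todorcevic. The lexicographic ordering of a special coherent Aronszajn tree is Countryman \cite[Theorem 4.4.1]{walks}. Under $\MA$, every Countryman line is \emph{minimal}, that is, it embeds into each of its uncountable suborders (\cite[Theorem 2.1.12]{walks}; see \cite{universal} for details and \cite{MT} for this formulation). Hence:

\begin{cor} \label{minimal}
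Each $L_j$ is a minimal Countryman line.
\end{cor}

\begin{lem} \label{far}
The lines $L_j$ and $L_j^*$, for $j \le \rho$, are pairwise far.
\end{lem}

\begin{proof}
Let $i \le j$ and let $f$ be a strictly monotone map from an uncountable subset of $L_i$ into $L_j$. We must show that $i = j$ and $f$ is increasing. For each limit $\xi$, choose $t_\xi$ such that $t_\xi$ and $f(t_\xi)$ have height at least $\xi$. Choose $x_\xi,y_\xi \in T_\xi$ with $x_\xi^i = t_\xi \res \xi$ and $y_\xi^j = f(t_\xi) \res \xi$. On a stationary set, $y_\xi = x_\xi + d$ for a fixed $d$. Let $U$ be a subtree of the downward closure of these $x_\xi$ which has only one node on some level above $d$.

Suppose that $u,v \in U$ have equal height and $\tp(u,v) \ge j$. If $x_\xi \ge u$ and $x_\eta \ge v$, then $t_\xi,t_\eta$ are ordered like $u^i,v^i$, while $f(t_\xi),f(t_\eta)$ are ordered like $u^j,v^j$. So the orders of $u^i,v^i$ and $u^j,v^j$ always agree if $f$ is increasing, and always disagree if $f$ is decreasing. Since such pairs $u,v$ exist, this settles the case $i = j$.

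Suppose that $i < j$. Choose $a$ of type $i$ with $U \cap (U+a)$ uncountable. In this subtree, find $v$ and $w$ with $\tp(v,w) = \rho$ which agree up to a level above $a$. Consider the pairs $(v,w+a)$ and $(w,v+a)$ in $U$, both of which have type $\rho$. Their images in $T^i$ are ordered in the same way, since the order is decided at a point of $a$. Their images in $T^j$ are $(v^j,w^j)$ and $(w^j,v^j)$, which are ordered in opposite ways. This is a contradiction.
\end{proof}

\section{Flat, Null, and Positive Subtrees} \label{positive section}

We now compare $T$ with an arbitrary Aronszajn tree. Fix a downwards closed Aronszajn tree $S \subseteq {}^{<\omega_1}\omega$, whose lexicographic order we also denote by $\prec$. Write the nodes of $T \otimes S$ as $r = (x_r,s_r)$. This makes $T \otimes S$ a tree over $T$. The first step is to find the quotient of $T$ which corresponds to $S$.

\begin{defn}
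Let $j \le \rho+1$. A subtree of $T \otimes S$ is \emph{$j$-flat} if on almost all of its levels, $\tp(x_r,x_{r'}) < j$ implies $s_r = s_{r'}$.
\end{defn}

\begin{lem} \label{flat}
For some $j \le \rho$, there is a $j$-flat subtree of $T \otimes S$ which has no $(j+1)$-flat subtree.
\end{lem}

\begin{proof}
No subtree is $(\rho+1)$-flat, since $S$ has no cofinal branch. So there is a least $j \le \rho$ such that some subtree $R$ has no $(j+1)$-flat subtree. Define a scheme on $R$ by letting $r \approx r'$ if $\tp(x_r,x_{r'}) < j$ and $s_r = s_{r'}$, and $r \perp r'$ if $\tp(x_r,x_{r'}) \ge j$. Let $W$ be a subtree of $R^{\otimes n}$. For $i \ge j$, any $i$-recurrence in $W$ is separating. For $i < j$, the minimality of $j$ lets us shrink $W$ in $n$ steps so that its projection to each coordinate is $(i+1)$-flat. Any $i$-recurrence in the resulting tree is merging. By Theorem \ref{thinning} for the trivial system, $R$ has a tidy subtree, and this subtree is $j$-flat.
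\end{proof}

Fix $j$ as in Lemma \ref{flat}. Suppose that $r$ and $r'$ have equal height and $\tp(x_r,x_{r'}) \ge j$. The \emph{color} of $(r,r')$ is $0$ if $s_r = s_{r'}$. Otherwise it is $+$ or $-$, according to whether $\prec$ orders $s_r,s_{r'}$ in the same way as $x_r^j,x_{r'}^j$ or in the opposite way. The colors $+$ and $-$ pass to extensions, and at a limit level they are already attained by proper restrictions.

In the rest of this section and in the next, $\sigma$ is a color and $R$ is a subtree of $T \otimes S$ satisfying:
\begin{itemize}
\item[$(\dagger)$] $R$ is $j$-flat, and if $\sigma \ne 0$, then almost all levels of $R$ have no pair of type $j$ and color $0$.
\end{itemize}

\begin{defn}
A pair $(X,Y)$ of nodes of $R^{\otimes n}$ is a \emph{$\sigma$-pair} if it has type $j$ and $(X(l),Y(l))$ has color $\sigma$ for all $l < n$. A subtree of $R^{\otimes n}$ is \emph{null} if almost all of its levels have no $\sigma$-pair. It is \emph{positive} if it has no null subtree.
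\end{defn}

Both properties pass to subtrees, so a null tree and a positive tree have countable intersection. Projections of positive trees are positive, because preimages of null trees are null.

\begin{defn}
Let $W$ be a subtree of $R^{\otimes n}$. A \emph{cover} of $W$ is a subtree $K$ of some $W^{\otimes m}$, uniform as a subtree of $R^{\otimes nm}$, with the following property. On almost all levels, for every pair $(Z,Z')$ of type $j$ in $K$, there is $l < m$ such that $(Z(l),Z'(l))$ is a $\sigma$-pair in $W$.
\end{defn}

\begin{lem} \label{cover}
Every positive tree $W$ has a cover.
\end{lem}

\begin{proof}
Suppose not. We may assume that $W$ is uniform, and we regard $W$ itself as a tree over $T$ via $X \mapsto x_{X(0)}$. Define a scheme on $W$ as follows. Let $X \approx Y$ if $(X,Y)$ has type less than $j$ and $s_{X(k)} = s_{Y(k)}$ for all $k$. Let $X \perp Y$ if $(X,Y)$ has type greater than $j$, or it has type $j$ and the color of some $(X(k),Y(k))$ is neither $0$ nor $\sigma$. A tidy subtree of $W$ is null. So we reach a contradiction by verifying the hypothesis of Theorem \ref{thinning} for the trivial system on $W$.

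Let $K$ be a subtree of $W^{\otimes m}$, which we may take to be uniform. For $i < j$, any $i$-recurrence in $K$ is merging, by flatness. For $i > j$, any $i$-recurrence is separating. Since $K$ is not a cover, stationarily many levels contain a pair $(Z,Z')$ of type $j$ such that no $(Z(l),Z'(l))$ is a $\sigma$-pair. By $(\dagger)$, after discarding a nonstationary set of levels we have $Z(l) \perp Z'(l)$ for all $l < m$. Press down to fix the difference of these pairs and a level at which the relations $\perp$ already hold. The downward closure of the remaining pairs is a separating $j$-recurrence.
\end{proof}

The next lemma is what allows us to preserve recurrence while working only with positive trees.

\begin{lem} \label{duplication}
Let $W$ be positive.
\begin{enumerate}
\item For every $i \le \rho$, there is a positive $i$-recurrence in $W$.
\item There is a positive $j$-recurrence in $W$ all of whose high enough nodes are $\sigma$-pairs.
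\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $K \subseteq W^{\otimes m}$ be a cover. We construct subtrees $K^t \subseteq K^{\otimes 2^t}$ for $t < \omega$, whose nodes we write as $Z = (Z_u : u \in {}^t 2)$, and a labeling $\ell : {}^{<\omega}2 \to m$, such that:
\begin{enumerate}
\item[(a)] for all $u,v \in {}^t 2$ and $l < m$, the tree $P_{u,v,l} = \{ (Z_u(l),Z_v(l)) : Z \in K^t \}$ is null or positive;
\item[(b)] stationarily many levels of $K^t$ contain a pair $(Z,Z')$ of type $j$ such that $(Z_u(\ell(u)), Z'_u(\ell(u)))$ is a $\sigma$-pair for every $u \in {}^t 2$;
\item[(c)] $K^{t+1}$ is an $i$-recurrence in $K^t$, with difference $a_t$, where a pair $(Z,Z')$ is identified with the family having $Z_u$ at $u \cat 0$ and $Z'_u$ at $u \cat 1$;
\item[(d)] $K^{t+1}$ has only one node on some level $\gamma_t > \max(a_t)$.
\end{enumerate}
Any subtree of $K^{\otimes 2^t}$ can be shrunk in finitely many steps to satisfy (a): if a projection is not positive, pass to the preimage of a null subtree of it. This gives $K^0$. Suppose that $K^t$ is given. It has pairs of type $j$ on all high levels, $K$ is a cover, and there are only finitely many ways to label ${}^t 2$. So we can define $\ell$ on ${}^t 2$ to satisfy (b). Now take an $i$-recurrence in $K^t$ and shrink it to satisfy (a) and (d).

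By (d), $a_{t+1}$ lies above $a_t$. So for distinct $u,v \in {}^t 2$ and high enough $Z \in K^t$, the pair $(Z_u,Z_v)$ has difference $\bigcup \{ a_k : u(k) \ne v(k) \}$, which has type $i$. Thus $P_{u,v,l}$ is an $i$-recurrence in $W$.

There are $w$, and $u \supseteq w \cat 0$ and $v \supseteq w \cat 1$ of the same length $t$, such that $w$, $u$, and $v$ have the same label $l$. This is an easy case of the Halpern--L\"auchli theorem \cite{HL}. To see it directly, fix a nonprincipal ultrafilter on $\omega$, and let $c(w)$ be the set of labels which occur above $w$ on a set of levels in the ultrafilter. Then $c(w)$ is nonempty and decreases as $w$ grows. Choose $w_0$ with $c(w_0)$ minimal, $l \in c(w_0)$, and $w \supseteq w_0$ with label $l$. Then $l \in c(w \cat 0) \cap c(w \cat 1)$, which gives $u$ and $v$. By (b), $P_{u,v,l}$ is not null, so by (a) it is positive.

(2) Suppose first that $\sigma \ne 0$. Repeat the construction with $i = j$, choosing $K^{t+1}$ more carefully. Press down on the pairs in (b) to fix their difference and a level at which the indicated $\sigma$-pairs already restrict to $\sigma$-pairs. Take $K^{t+1}$ inside the downward closure of the remaining pairs, and take $\gamma_t$ above that level. Let $w,u,v,t,l$ be as before, let $k$ be the length of $w$, and let $Z^*$ be the node of $K^{k+1}$ of height $\gamma_k$. Then $(Z^*_{w \cat 0}(l), Z^*_{w \cat 1}(l))$ is a $\sigma$-pair. For high enough $Z \in K^t$ and any $e \in {}^{t-k-1}2$, the family $(Z_{u' \cat e} : u' \in {}^{k+1}2)$ belongs to $K^{k+1}$, and so it extends $Z^*$. Therefore $(Z_u(l),Z_v(l))$ extends this $\sigma$-pair. As it has type $j$, it is a $\sigma$-pair.

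Now suppose that $\sigma = 0$. Applying Lemma \ref{recurrences}(1) to $\sigma$-pairs, we get a $j$-recurrence $V$ in $W$ such that $X$ and $Y$ have the same $S$-coordinates for all $(X,Y) \in V$. If $(X,Y),(X',Y') \in V$ and $(X,X')$ is a $\sigma$-pair, then $((X,Y),(X',Y'))$ is a $\sigma$-pair too. Since the projection of any subtree of $V$ to its first half is a subtree of $W$, it follows that $V$ is positive.
\end{proof}

\section{A System from Mapping Reflection}

In this section, we find a system whose good trees are exactly the positive trees. The first lemma is essentially an instance of the statement $\varphi$ of \cite{KLMV}. The proof is taken from there (see also \cite[Section 3]{KM}).

\begin{lem} \label{phi}
There are a club $C$ of limit ordinals and subtrees $B_\xi$ of powers of $R$, for $\xi < \omega_1$, such that the following holds for each $\delta \in C$. The family $\{ B_\xi : \xi < \delta \}$ is closed under projections, and every nonempty tuple $X$ from $R_\delta$ satisfies one of:
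\begin{enumerate}
\item[(i)] $X \in B_\xi$ for some $\xi < \delta$ with $B_\xi$ positive;
\item[(ii)] there is $\beta < \delta$ such that for all $\nu \in C \cap (\beta,\delta)$, $X \res \nu \in B_\xi$ for some $\xi < \nu$ with $B_\xi$ null.
\end{enumerate}
\end{lem}

\begin{proof}
List the nonempty tuples from $R_\delta$ as $X_{\delta,k}$ for $k < \omega$. Fix $k$, let $M \prec H(\theta)$ be countable and contain the relevant objects, and let $X = X_{\delta_M,k}$. If $X$ lies in a positive tree belonging to $M$, let $\Sigma_k(M) = [H(\omega_2)]^\omega$. Otherwise, let $\Sigma_k(M)$ be the set of $P \in [H(\omega_2)]^\omega$ such that $\sup(P \cap \omega_1) \le \delta_M$ and $X \res \sup(P \cap \omega_1)$ lies in a null tree belonging to $P$. This set is open because null trees are downwards closed.

Suppose that it is not $M$-stationary, as witnessed by a club $\mathcal{D} \in M$ of elementary submodels of $H(\omega_2)$. Let $W$ be the set of tuples $Y$, of the same length as $X$, for which there is no $P \in \mathcal{D}$ such that $\delta_P < \Ht(Y)$ and $Y \res \delta_P$ lies in a null tree belonging to $P$. Then $W \in M$ is downwards closed. Also $X \in W$, since by elementarity a witness $P$ to the contrary could be found in $M$. So $W$ is a subtree. It is positive, because any null subtree of it would belong to some $P \in \mathcal{D}$ and have a node above level $\delta_P$. This contradicts the case assumption.

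By $\mathsf{MRP}$, choose a chain $(M^k_\alpha : \alpha < \omega_1)$ for each $\Sigma_k$. Let $(B_\xi : \xi < \omega_1)$ list the subtrees of powers of $R$ which belong to one of these models. Let $C$ be a club of limit ordinals $\delta$ such that $M^k_\delta \cap \omega_1 = \delta$ for all $k$, and $(B_\xi : \xi < \delta)$ lists exactly those subtrees which belong to $\bigcup_k M^k_\delta$. These are as required.
\end{proof}

For $\delta \in C$, let $\Gcal_\delta$ consist of $\varnothing$ and the ranges of the tuples satisfying (i). By closure under projections, a nonempty tuple is good iff it satisfies (i).

\begin{prop} \label{system}
A subtree of a power of $R$ is good iff it is positive. If $R$ is positive, then $(\Gcal_\delta : \delta \in C)$ is a system on $R$.
\end{prop}

\begin{proof}
Let $W$ be positive. There is a club $E \subseteq C$ such that for $\nu \in E$, the level $W_\nu$ misses every null $B_\xi$ with $\xi < \nu$. At limit points of $E$, alternative (ii) fails for all nodes of $W$. So $W$ is good. Conversely, let $W$ be good. By pressing down, each subtree of $W$ has uncountable intersection with some positive $B_\xi$, so it is not null.

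Property (G1) is clear. Suppose that (G2) fails for $W$ and $(X_\nu : \nu \in E)$. Since $W$ is good, we may assume that each $X_\nu$ is nonempty, and we regard it as a tuple. By Lemma \ref{cover}, fix a cover $K \subseteq W^{\otimes m}$, and choose $Z_\nu \in K_\nu$ for $\nu \in E$. For each $l < m$, the tuple $X_\nu \cat Z_\nu(l)$ is not good, so it satisfies (ii). By pressing down, we may assume that one ordinal $\beta$ witnesses (ii) for all $\nu \in E$ and $l < m$, and that all the $X_\nu$ lie in one positive tree. The set $W'$ of nodes below uncountably many $X_\nu$ is then positive. Fix a cover $K' \subseteq (W')^{\otimes m'}$.

For each $\mu \in C$ above $\beta$, choose $(X^0,\dots,X^{m'-1}) \in K'_\mu$. For each $k < m'$, choose $\nu > \mu$ in $E$ with $X^k \le X_\nu$, and let $Z^k = Z_\nu \res \mu$. Each $X^k \cat Z^k(l)$ lies in a null tree $B_{\xi(k,l)}$ with $\xi(k,l) < \mu$. On a stationary set of $\mu$, the indices $\xi(k,l)$ are constant. Let $H$ be the downward closure of the corresponding tuples
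\[
(X^0,\dots,X^{m'-1},Z^0,\dots,Z^{m'-1}).
\]
Then $H$ is a subtree of a power of $R$. Each of its nodes satisfies $(X^0,\dots,X^{m'-1}) \in K'$, $Z^k \in K$, and $X^k \cat Z^k(l) \in B_{\xi(k,l)}$ for all $k$ and $l$.

Take a pair of type $j$ in $H$ on a level lying in the finitely many clubs which witness that $K$ and $K'$ are covers and the $B_{\xi(k,l)}$ are null. Denote the entries of its second member by bars. Since $K'$ is a cover, $(X^k,\bar X^k)$ is a $\sigma$-pair for some $k$. Since $K$ is a cover, $(Z^k(l),\bar Z^k(l))$ is a $\sigma$-pair for some $l$. So $X^k \cat Z^k(l)$ and $\bar X^k \cat \bar Z^k(l)$ form a $\sigma$-pair in $B_{\xi(k,l)}$, which contradicts the choice of the level.
\end{proof}

\section{The Main Results}

We can now make the coloring constant and read off the basis.

\begin{thm} \label{canonical}
Assume $\PFAT$, and let $S$ and $j$ be as in Section \ref{positive section}. Then there are $\sigma \in \{+,-\}$ and a subtree $U \subseteq T \otimes S$ such that on almost all levels of $U$, every pair of type at least $j$ has color $\sigma$.
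\end{thm}

\begin{proof}
Let $R$ be $j$-flat with no $(j+1)$-flat subtree. Then $(\dagger)$ holds for $\sigma = 0$. We first show that $R$ is not positive for this color. Suppose that it is.

If $j = \rho$, let $K$ be a pruned cover of $R$. By Lemma \ref{incomparable}, $K$ has two nodes whose $S$-coordinates are incomparable in every position. Extend them to a common level at which both the covering property of $K$ and the flatness of $R$ apply. By uniformity and flatness, the resulting pair has type $\rho$. But none of its coordinates has color $0$, which is a contradiction.

If $j < \rho$, let $r \approx r'$ when $\tp(x_r,x_{r'}) \le j$ and $s_r = s_{r'}$, and let $r \perp r'$ when $\tp(x_r,x_{r'}) > j$. Use the system of Proposition \ref{system}. The recurrences of Lemma \ref{duplication}(1) are merging for $i < j$, by flatness, and separating for $i > j$. The $j$-recurrences of Lemma \ref{duplication}(2) are merging. By Theorem \ref{thinning}, $R$ has a tidy subtree. This subtree is $(j+1)$-flat, which is again a contradiction.

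So we may replace $R$ by a subtree which is null for the color $0$. Now $(\dagger)$ holds for both $+$ and $-$. If $R$ is not positive for $+$, then it has a subtree which is null for $+$. That subtree is positive for $-$, since each of its subtrees has pairs of type $j$ on all high levels. Thus we may assume that $R$ is positive for some $\sigma \in \{+,-\}$.

Let $r \approx r'$ when $\tp(x_r,x_{r'}) < j$ and $s_r = s_{r'}$. Let $r \perp r'$ when $\tp(x_r,x_{r'}) \ge j$ and $(r,r')$ has color $\sigma$. We apply Theorem \ref{thinning} to this scheme and the system of Proposition \ref{system} for $\sigma$. Let $W$ be positive. For $i < j$, Lemma \ref{duplication}(1) gives a positive $i$-recurrence in $W$, which is merging by flatness. Lemma \ref{duplication}(2) gives a positive separating $j$-recurrence $V$. Shrink $V$ so that all of its high nodes extend one $\sigma$-pair. For $i > j$, Lemma \ref{duplication}(1) gives a positive $i$-recurrence in $V$. By Lemma \ref{recurrences}(3), it has a projection which is a separating $i$-recurrence in $W$, and this projection is positive. So $R$ has a tidy subtree $U$, which is as required.
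\end{proof}

\begin{thm} \label{basis}
Assume $\PFAT$. Then every Aronszajn line contains a copy of $L_j$ or $L_j^*$ for some $j \le \rho$.
\end{thm}

\begin{proof}
Every Aronszajn line $L$ embeds into the lexicographic ordering of a downwards closed Aronszajn tree in ${}^{<\omega_1}\omega$ (see \cite{ordertypes}). This tree is special, so $L$ contains a copy of an uncountable antichain $A$ of it. Let $S$ be the downward closure of $A$, and take $j$, $\sigma$, and a pruned $U$ as in Theorem \ref{canonical}. Since $T^j$ is special, there are $r_\alpha = (x_\alpha,s_\alpha) \in U$ for $\alpha < \omega_1$ such that the $x_\alpha^j$ are pairwise incomparable. By extending them, we may assume that their heights lie in the club given by Theorem \ref{canonical}. Choose $t_\alpha \in A$ with $s_\alpha \le t_\alpha$.

If $\alpha \ne \beta$ and $\Ht(r_\alpha) \le \Ht(r_\beta)$, then $(r_\alpha, r_\beta \res \Ht(r_\alpha))$ has type at least $j$, and hence has color $\sigma$. So the map $x_\alpha^j \mapsto t_\alpha$ is strictly increasing if $\sigma$ is $+$, and strictly decreasing if $\sigma$ is $-$. Thus $L$ contains a copy of an uncountable suborder of $L_j$ or $L_j^*$. We are done by Corollary \ref{minimal}.
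\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho = k-1$ if $\kappa = 2k$ is finite, and let $\rho$ be $\omega$ or $\omega_1$ if $\kappa$ is $\aleph_0$ or $\aleph_1$. By Theorem \ref{consistent}, pass to a proper forcing extension satisfying $\PFAT$. By Propositions \ref{first consequences} and \ref{MA}, $2^{\aleph_0} = \aleph_2$ and $\MA$ hold. By Theorem \ref{basis} and Corollary \ref{minimal}, the $\kappa$ many lines $L_j$ and $L_j^*$ are Countryman and form a basis for the Aronszajn lines. By Lemma \ref{far}, no uncountable order embeds into two of them. So neither the Aronszajn lines nor the Countryman lines have a smaller basis.

Let $X$ be an $\aleph_1$-dense set of reals. Every uncountable set of reals has a suborder isomorphic to an $\aleph_1$-dense set, and hence to $X$ by Proposition \ref{first consequences}. So adding $X$, $\omega_1$, and $\omega_1^*$ gives a basis for the uncountable linear orders. Its $\kappa+3$ members are pairwise far, so it has least size.
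\end{proof}

\begin{proof}[Proof of Corollary \ref{spectrum}]
The even values are given by Theorem \ref{main}. Conversely, let $\mathcal{B}$ be a finite basis of least size for the Countryman lines. No member of $\mathcal{B}$ embeds into another, so every member is minimal. Hence $|\mathcal{B}|$ is the number of minimal Countryman lines up to mutual embeddability. Taking converses is an involution on these classes, and it has no fixed point because a Countryman line is far from its converse. So $|\mathcal{B}|$ is even. Finally, under Shelah's conjecture each member of a basis for the Aronszajn lines can be replaced by a Countryman suborder, so the two basis numbers agree.
\end{proof}

\section{Open Problems}

Our results leave the following cases undecided. By Corollary \ref{spectrum}, an odd basis number for the Aronszajn lines would require a failure of Shelah's conjecture.

\begin{question}
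Can the basis number of the Aronszajn lines be odd? Does the existence of a finite basis imply Shelah's conjecture?
\end{question}

An even basis number for all uncountable linear orders might instead come from a model with two minimal sets of reals, using the methods of Abraham, Rubin, and Shelah \cite{ARS}. We do not know how to keep two sets of reals far through the iteration of Theorem \ref{consistent}.

\begin{question}
Can the basis number of the uncountable linear orders be six?
\end{question}

\begin{question}
Can the conclusion of Theorem \ref{main} be obtained without large cardinals?
\end{question}

\end{document}
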